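\documentclass{article}
\usepackage{amsmath, amssymb, latexsym, amsfonts, mathrsfs}
\def\PP{{\bf P}}
\def\LL{{\cal L}}
\def\sM{{\sf M}}
\def\CCC{{\mathscr C}}
\def\MMM{{\mathscr M}}
\def\ra{\rightarrow}
\def\vladut{Vl\u{a}du\c{t}}

\begin{document}

\centerline{\large Nonlinear codes from reflected divisors}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}

\vspace*{5ex}

\begin{quote}
{\bf Abstract.}
We give a short proof of Elkies' theorem that nonlinear codes exceed
the Tsfasman-\vladut-Zink bound by $\log_q(1+q^{-3})$.
We change some coefficients of an effective divisor from $a$ to $-1-a$,
and then apply Riemann's inequality, the pigeonhole principle
and the binomial theorem.
The same substitution shows that Elkies' own codes attain the bound.
\end{quote}

\vspace*{3ex}

{\large\bf 1. Introduction.}

{\bf 1.1 Review of Elkies' bound.}
Let $k$ be the field of $q$ elements.
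A code in $k^N$ with $M$ words and minimum distance~$d$
has rate $R=N^{-1}\log_q M$ and relative distance $\delta=d/N$.
Following \cite{E:better}, we call a pair of positive numbers
$(R_0,\delta_0)$ {\em asymptotically feasible}
if codes with $R>R_0$ and $\delta>\delta_0$ exist for arbitrarily large~$N$.

Goppa's codes \cite{Goppa} on a curve of genus~$g$ with $N$ rational points
satisfy $R+\delta>1-g/N$.
When $q=q_0^2$ is a square, there are curves $C/k$ with
\begin{equation}
\label{eq:optimal}
g\ra\infty, \qquad \#C(k)/g \ra q_0-1
\end{equation}
\cite{Ihara,TVZ}.
This gives the Tsfasman-\vladut-Zink bound: feasibility holds whenever
$R_0+\delta_0<1-1/(q_0-1)$.
Xing \cite{Xing} enlarged this region using nonlinear codes.
Elkies \cite{E:better} enlarged it again, to
\begin{equation}
\label{eq:feasible}
R_0+\delta_0 < 1-\frac1{q_0-1}+\log_q\left(1+\frac1{q^3}\right).
\end{equation}
His theorem says that every positive pair satisfying (\ref{eq:feasible})
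is asymptotically feasible, and that the codes can be taken
from a specific family $\CCC_D(h)$, whose definition we recall in~3.1.

{\bf 1.2 Earlier proofs, and a shorter one.}
The hard part of Elkies' proof is an estimate, imported from
\cite[Thm.~1]{E:stoc}, for the average number of rational sections
of bounded degree of a line bundle.
It is proved by contour integration, using the limiting distribution
of the Frobenius eigenvalues of the curves~(\ref{eq:optimal}).
Niederreiter and \"Ozbudak \cite{NO1} obtained the same gain
for all~$q$ with other codes, built from higher derivatives.
For certain $q$ and $\delta$ still better bounds are known;
see~\cite{NO2}.

The simplest earlier proof that we know is due to
Stichtenoth and Xing \cite{SX}; see also the account in \cite[\S3]{St:trans}.
They fix a divisor~$H$, allow its sections to have poles at some of the
evaluation points, and write the letter~$0$ at each pole.
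To find the size of this code one counts the functions with a given
pole divisor exactly, assuming $\deg H\geq 2g-1$
(compare \cite[Prop.~3.1]{LMWX}).
One then counts the pole divisors, passes to asymptotics,
and optimizes both the number of poles and their total order.
The assumption on~$H$ confines the argument to $\delta<1-2/(q_0-1)$.

We keep the evaluation map and the distance estimate of~\cite{SX},
but replace the count by the following observation.
The map $a\mapsto-1-a$ exchanges the nonnegative and the negative integers.
So a divisor that is negative exactly on a set~$T$ of rational points
carries the same information as the set~$T$ together with
a single {\em effective} divisor.
Zeros and poles of all orders are thus counted at once
by Riemann's inequality.
We then sort the divisors into classes, as Elkies does in~\cite{E:stoc},
and the class number cancels.
We need no exact dimension formula, no enumeration of pole orders,
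no entropy function and no calculus.
The result is an explicit bound at finite length,
with no restriction on $q$ or~$\delta$.

Section~2 is the complete proof of~(\ref{eq:feasible}).
Section~3 is needed only for the further assertion that the particular codes
$\CCC_D(h)$ attain this bound. There the same observation
takes the place of \cite[Thm.~1]{E:stoc}.

{\bf 1.3 Standard facts.}
Curves are smooth, projective and geometrically irreducible over~$k$,
and have a rational point.
Divisors and functions are defined over~$k$.
We write $E=E^+-E^-$ for the decomposition of a divisor into its positive and
negative parts, and $\LL(E)$ for the space consisting of~$0$
and the functions~$f$ with $(f)+E\geq0$.
Besides (\ref{eq:optimal}) we use the following facts,
all of which are in~\cite{St:book}.
\begin{itemize}
\item[(a)] There is the same finite number $J$ of divisor classes in each degree.
Each class contains a divisor whose support avoids any given finite set
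(weak approximation).
\item[(b)] Riemann's inequality: $\dim\LL(E)\geq\deg E-g+1$.
Thus a class of degree $n\geq g$ contains at least
$(q^{n-g+1}-1)/(q-1)\geq q^{n-g}$ effective divisors.
\item[(c)] (Used only in Section~3.)
The number of closed points of degree~$m$ differs from $q^m/m$
by at most $(2+7g)q^{m/2}/m$.
This is a form of Weil's bound \cite[Cor.~5.2.10]{St:book}.
\end{itemize}

\vspace*{2ex}

{\large\bf 2. The bound from reflected divisors}

{\bf 2.1 Reflection.}
Let $A=\sum a_PP$ be an effective divisor and $T$ a set of rational points.
The {\em reflection} $A^T$ is the divisor obtained from~$A$
by replacing $a_P$ with $-1-a_P$ at each $P\in T$.
The map $(A,T)\mapsto A^T$ is injective, because $T$ is the set of points
at which $A^T$ is negative.
With $s=\sum_{P\in T}a_P$ we have
\begin{equation}
\label{eq:degrees}
\deg\,(A^T)^+=\deg A-s, \qquad \deg\,(A^T)^-=\#T+s.
\end{equation}

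Given a length $N$, we always put $t=\lfloor N/(q^3+1)\rfloor$. Then
\begin{equation}
\label{eq:binomial}
\binom Nt q^{-3t}\geq\frac{(1+q^{-3})^N}{N+1},
\end{equation}
because the left side is the largest of the $N+1$ terms in the
binomial expansion of $(1+q^{-3})^N$.
Indeed the ratio of term~$i$ to term $i-1$ is $(N+1-i)/(iq^3)$,
which exceeds~$1$ just when $i\leq t$.

{\bf 2.2 Codes from one divisor class.}
Let $P_0,P_1,\ldots,P_N$ be distinct rational points on a curve of genus~$g$.
Let $1\leq d\leq N$, and put $n=N+g$.

Form all the reflections $A^T$ with $A$ effective of degree~$n$
and $T$ a \hbox{$t$-element} subset of $\{P_1,\ldots,P_N\}$.
By (a) and (b) there are at least $Jq^N\binom Nt$ of them.
Their degrees are $n-t-2s$ with $0\leq s\leq n$,
so they lie in at most $(n+1)J$ classes.
Hence some class contains at least $q^N\binom Nt/(n+1)$ of them,
necessarily all with the same~$s$.

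Choose $H$ in this class with support disjoint from $\{P_0,\ldots,P_N\}$.
For each of our divisors $E=A^T$ in the class, choose a function~$f$
with $(f)=E-H$.
These functions are distinct, $f$ lies in $\LL(H+E^-)$,
and the poles of~$f$ among $P_0,\ldots,P_N$ are the points of~$T$.
Sort the functions by their first $r=d+g+3t$ Taylor coefficients at~$P_0$,
and keep the largest of the $q^r$ parts. It has at least
\begin{equation}
\label{eq:size}
\frac{q^{N-d-g}}{n+1}\binom Nt q^{-3t}
\end{equation}
members. To each member $f$ attach the word $(f(P_1),\ldots,f(P_N))\in k^N$,
writing~$0$ wherever $f$ has a pole.

Let $f\neq f'$ be two members, with divisors $E-H$, $E'-H$
and sets $T,T'$. Then $f-f'$ is a nonzero element of
$\LL(H+E^-+E'^{\,-}-rP_0)$.
By (\ref{eq:degrees}) the divisor here has degree
$$
(n-t-2s)+2(t+s)-r=N-d-2t.
$$
Its coefficient is zero at each of $P_1,\ldots,P_N$ outside $T\cup T'$,
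so $f-f'$ vanishes on at most $N-d-2t$ of those points.
Since $\#(T\cup T')\leq2t$, the two words agree in at most $N-d$ coordinates.
In particular they are distinct.
Combining (\ref{eq:size}) with (\ref{eq:binomial}) gives:

{\bf Theorem 1.}
{\em
Let $q$ be any prime power, and suppose some curve of genus~$g$ over~$k$
has more than $N$ rational points.
Then for each integer $d$ with $1\leq d\leq N$ there is a code in $k^N$
with minimum distance at least~$d$ and with at least
$$
\frac{q^{N-d-g}\,(1+q^{-3})^N}{(N+1)(N+g+1)}
$$
words. In particular, if $q=q_0^2$ then every positive pair $(R_0,\delta_0)$
satisfying (\ref{eq:feasible}) is asymptotically feasible.
}

For the last sentence, use the curves (\ref{eq:optimal})
with $N=\#C(k)-1$ and $d=\lfloor\delta_0N\rfloor+1$.
Then $\delta>\delta_0$ and
\begin{equation}
\label{eq:rate}
R\geq1-\delta_0-\frac1{q_0-1}+\log_q(1+q^{-3})-o(1),
\end{equation}
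which exceeds $R_0$ for large~$N$.

{\em Remark.}
The proof accounts for the exponent~$3$.
Enlarging $t$ by one costs one unit of distance because $|-1-a|=a+1$,
and two more because it spoils a coordinate in each of the two words compared.
Each unit is bought back at~$P_0$ for a factor~$q$.

\vspace*{2ex}

{\large\bf 3. Elkies' codes from reflected divisors}

Now let $q=q_0^2$, so that $q\geq4$,
and fix positive $R_0,\delta_0$ satisfying~(\ref{eq:feasible}).
Let $C$ run through the curves (\ref{eq:optimal}),
and let $P_1,\ldots,P_N$ be all the rational points of~$C$.
With $t$ as before, put
$$
d=\lfloor\delta_0N\rfloor+1, \qquad h=\lfloor N-2t-d/2\rfloor.
$$
Since $\log_q(1+q^{-3})<q^{-3}$, condition (\ref{eq:feasible}) gives
$d+1\leq N-g+N/q^3$ for large~$N$. Also $t\leq N/q^3$. So for large $N$
\begin{equation}
\label{eq:hrange}
\frac{N+g}2-\frac{5N}{2q^3}\leq h\leq N.
\end{equation}

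{\bf 3.1 The codes and their distance.}
The definitions and the argument in this subsection are those
of~\cite{E:better}; we include them for completeness.

Let $D$ be a divisor of degree zero with no rational point in its support.
The set $\sM_D(h)$ consists of $0$ and the functions~$f$ for which
$E=(f)+D$ has $\deg E^+=\deg E^-\leq h$.
Put $\phi_0(f)=(f(P_j))_j\in\PP^1(k)^N$.
Fix a local parameter $z_j$ at each~$P_j$.
The $j$-th letter of $\phi_1(f)\in k^N$ is the coefficient of~$z_j$
in the expansion of~$f$ if $f$ is regular at~$P_j$,
and in that of $1/f$ otherwise.
Let $\MMM_D(h)$ be the set of $f\in\sM_D(h)$ with $\phi_0(f)$
within Hamming distance~$t$ of a word $c_0\in\PP^1(k)^N$,
where $c_0$ makes this set as large as possible. Elkies' code is
$$
\CCC_D(h)=\phi_1(\MMM_D(h)).
$$
Our radius $t$ corresponds to his choice $\sigma_0=1/(q^3+1)$.
A ball of radius~$t$ has at least $\binom Ntq^t$ words,
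so averaging over $c_0$, as in \cite{Xing}, gives
\begin{equation}
\label{eq:ball}
\#\MMM_D(h)\geq\binom Nt\frac{q^t}{(q+1)^N}\,\#\sM_D(h).
\end{equation}

Let $f\neq f'$ lie in $\MMM_D(h)$.
Let $B,B'$ be the negative parts of $(f)+D$ and $(f')+D$,
taken to be $0$ for the zero function.
The divisor $(f-f')+D+B+B'$ is effective of degree at most~$2h$.
Its coefficient at~$P_j$ is the order of $f-f'$ if both functions are regular
there, and the order of $1/f-1/f'=(f'-f)/(ff')$ if both have poles.
So this coefficient is at least~$1$ where $\phi_0(f),\phi_0(f')$ agree,
and at least~$2$ where $\phi_1(f),\phi_1(f')$ agree as well.
The first two words agree in at least $N-2t$ coordinates.
If $e$ is the distance between the last two, it follows that
$2(N-2t)-e\leq2h$, whence $e\geq d$.
Thus $\CCC_D(h)$ has $\#\MMM_D(h)$ words and minimum distance at least~$d$.

{\bf 3.2 Counting rational sections.}
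To produce elements of $\sM_D(h)$ we reflect an effective divisor,
and then bring each of the two parts up to degree~$h$
by adding one closed point.

{\bf Proposition.}
{\em
For all large $N$ there is a divisor $D$ of degree zero,
with no rational point in its support, such that
$$
\#\sM_D(h)\geq\frac{q^{2h-g-1}}{12N^3}\left(\frac{q+1}q\right)^{\!N}.
$$
}

{\em Proof.}
By (b), each class of degree $g+1$ contains a pencil,
consisting of $q+1$ effective divisors.
Passing through a rational point is one linear condition,
so every rational point lies on a member of the pencil.
We may therefore fix, in each of these $J$ classes, an effective divisor~$A$
whose support contains at least $N/(q+1)$ rational points.

Given $A$, choose $T\subseteq C(k)$ by including each point independently
with probability $1/(q+1)$. A given set $T$ then has probability
\begin{equation}
\label{eq:prob}
q^{-\#T}\bigl(q/(q+1)\bigr)^N.
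\end{equation}
The number $s$ in (\ref{eq:degrees}) is at least the number of points of~$T$
in the support of~$A$, which has mean at least $N/(q+1)^2$
and variance at most~$N$.
The mean of $\#T+s$ is at most $(N+g+1)/(q+1)\leq(N+g+1)/5$.
By the inequalities of Chebyshev and Markov, the bounds
$$
\deg\,(A^T)^+\leq g+1-\frac N{(q+1)^2}+3\sqrt N,
\qquad
\deg\,(A^T)^-\leq\frac25(N+g+1)
$$
hold together with probability at least $1-\frac19-\frac12>\frac13$.
Call $T$ {\em good}\/ for~$A$ if they do.
Now $g\leq N+o(N)$ by (\ref{eq:optimal}), and for $q\geq4$ we have
$$
\frac5{2q^3}<\frac1{(q+1)^2}<\frac1{10}.
$$
So (\ref{eq:hrange}) shows that for good~$T$ and large~$N$ both numbers
$m_\pm=h-\deg\,(A^T)^\pm$ lie between $\epsilon N$ and~$N$,
where $\epsilon>0$ depends only on~$q$.
By (\ref{eq:degrees}) their sum is $2h-g-1-\#T$.

Choose distinct closed points $Q_+,Q_-$ of degrees $m_+,m_-$
outside the support of~$A^T$.
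These conditions exclude only $O(N)$ points, so by (c)
the number of choices is, for large~$N$, at least
$$
\frac{q^{m_+}}{2N}\cdot\frac{q^{m_-}}{2N}=\frac{q^{2h-g-1}}{4N^2}\,q^{-\#T}.
$$
Both parts of $E=A^T+Q_+-Q_-$ have degree~$h$.
Each $E$ arises at most $N$ times.
Indeed $Q_-$ is the only point of $E^-$ that is not rational,
$Q_+$ is one of the at most $N$ points of~$E^+$,
and $A^T$ determines $A$ and~$T$.

By (\ref{eq:prob}), the sum of $q^{-\#T}$ over the sets good for~$A$
is at least $\frac13((q+1)/q)^N$.
Summing over the $J$ divisors~$A$, we obtain at least $J$ times
as many divisors~$E$ as the bound in the Proposition.
They lie in the $J$ classes of degree zero.
Take a class containing the most, and by (a) choose $D$ in it
with no rational point in its support.
Each $E$ in that class is $(f)+D$ for some $f\in\sM_D(h)$.~~$\Box$

{\bf 3.3 The rate.}
Insert the Proposition into (\ref{eq:ball}),
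and use $2h\geq2N-4t-d-1$. This gives
$$
\#\CCC_D(h)\geq\frac{q^{N-d-g-2}}{12N^3}\binom Ntq^{-3t},
$$
which is (\ref{eq:size}) up to a factor polynomial in~$N$.
By (\ref{eq:binomial}) the rate again satisfies~(\ref{eq:rate}),
and by 3.1 the relative distance is at least $d/N>\delta_0$.
This completes the proof of the theorem of~\cite{E:better}
in its original form:\footnote{
  The statement in \cite{E:better} gives the size of $k$ as $q^2$,
  a misprint for $q=q_0^2$.
  }

{\bf Theorem 2 (Elkies).}
{\em
Suppose that $k$ has $q=q_0^2$ elements and that
$R_0,\delta_0>0$ satisfy~(\ref{eq:feasible}).
Given $N_0$, one can choose a curve $C$ over~$k$,
a divisor $D$ of degree zero on~$C$ and an integer $h>0$
so that the code $\CCC_D(h)$ has length greater than~$N_0$,
rate greater than~$R_0$ and relative distance greater than~$\delta_0$.
}

Of the three units charged for each pole in Section~2,
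two come from allowing that a spoiled coordinate always agrees
with the corresponding letter of the other word.
Can the letters at the poles be chosen so that part of this loss is avoided?

\end{document}
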